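\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Time to convention under the highest cumulative reward rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
The highest cumulative reward rule of Shoham and Tennenholtz is a standard model for the emergence of social conventions. In this model $n$ agents meet in random pairs to play a two-action coordination game, and each agent uses the action that has paid it best during the latest $m$ iterations. It is known that a convention eventually emerges and that order $n\log n$ iterations are necessary. Simulations suggest that this many suffice if the agents forget at the right speed. We determine the worst-case time to convention up to a factor $1+o(1)$, for all $m\ge n$. If $m$ is proportional to $n$, it is an explicit multiple of $n\log n$. If $m/n\to\infty$, it is $\frac14\sqrt{\pi mn}\log n-m$ until $m$ reaches the critical value $\frac{\pi}{64}n\log^2n$, and it equals that value for every longer memory, including an unlimited one. In particular, the rule attains the optimal order $n\log n$ if and only if $m=O(n)$.}
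\end{quote}
\vspace{3ex}

{\small {\bf AMS Subject Classification:} Primary 60K35. Secondary 60G42, 68T42, 91A26.}
\vspace{3ex}

\section{Introduction}

A \emph{social convention} is a common choice between equally good alternatives, such as the side of the road on which to drive. How a population can reach one without central control is a basic question in Economics, see~\cite{Y}, and in the theory of multi-agent systems. In the latter field the standard model is due to Shoham and Tennenholtz~\cite{ST92, ST97}. Agents meet in random pairs and are rewarded when their actions agree. Each of them follows the \emph{highest cumulative reward rule}: it changes its action when the other action has earned it more over the latest $m$ iterations.
\smallskip

Two general results were proved in~\cite{ST97}. The rule leads to a convention with probability tending to one as time grows, and any rule based only on an agent's own experience needs order $n\log n$ iterations in a population of size $n$. The speed of the rule itself was studied there by simulation. The experiments showed that limited memory does better than full memory, and that with $m=3n$ a convention is reached within $3n\log n$ iterations. Further experiments on this rule and its variants, on the complete graph and on other networks, can be found in~\cite{D, K, WW}. To our knowledge, no upper bound polynomial in $n$ has been proved for the rule, nor any separation between limited and full memory.
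\smallskip

For some simpler majority dynamics the order $n\log n$ is known. Examples are the three-state protocol of~\cite{AAE} and, counting individual updates, the two-choice dynamics of~\cite{DG}. These are Markov chains in a few population counts. Under the highest cumulative reward rule an agent carries a list of dated observations, and the counts are not Markovian. With unlimited memory the rule is a form of fictitious play based on personal experience, as considered by Ellison~\cite{E}, and its feedback weakens as the lists grow.
\smallskip

In this paper we find the asymptotics of the time to convention for every $m\ge n$. This proves both experimental findings above and reveals a phase transition in the length of the memory.
\smallskip

Let $n\ge4$, and let $m=m(n)\in\N\cup\{\infty\}$ satisfy $m\ge n$. Each agent $i\in\{1,\dots,n\}$ starts with a deterministic action $X_i(0)\in\{-1,1\}$ and an empty record. At iteration $t\in\N$ a pair $\{i,j\}$ is chosen uniformly and independently of the past. The two agents play $X_i(t-1)$ and $X_j(t-1)$, and both receive the payoff $X_i(t-1)X_j(t-1)$. Then the entries made at iteration $t-m$, if any, are deleted, after which $i$ and $j$ enter their actions and payoffs in their records. After each change of its record, an agent switches action if and only if the other action has a strictly larger total payoff in the record. We write $X_i(t)$ for the action of $i$ at the end of iteration $t$.
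\smallskip

Let $\xi_i(t)$ be the action played by the partner of $i$ at iteration $t$, with $\xi_i(t)=0$ if $i$ does not play. We call it the \emph{observation} of $i$. The recorded payoff of the action $1$ minus that of the action $-1$ is
\begin{align}
\label{score}
\sum_{(t-m)^+<s\le t}\xi_i(s).
\end{align}
So the agent follows the majority of the observations it remembers and keeps its action at a tie. Put
\begin{align*}
y_t=\frac1n\sum_{i=1}^nX_i(t),\qquad T'=\inf\{t:|y_t|=1\},
\end{align*}
and
\begin{align*}
T=\inf\{t:|y_t|=1\text{ and }y_s=y_t\text{ for all }s\ge t\}.
\end{align*}
Clearly $T'\le T$. The two times can differ, since a deletion may cause a switch. We call $y_T$ the \emph{convention}. The start is called \emph{balanced} if $|y_0|\le n^{-1/2+o(1)}$. This covers an exactly even split and, with high probability, independent uniform initial actions. We write $T\sim a_n$ if $T/a_n\to1$ in probability.
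\smallskip

The behaviour of the model is governed by $\mu=2m/n$, the mean number of meetings in a full record. We speak of \emph{short memory} if $\mu\to\mu_0<\infty$, and of \emph{long memory} if $\mu\to\infty$ or $m=\infty$.
\smallskip

The answer for short memory involves two exponents. For odd $k$ let
\begin{align*}
\chi_k=2^{1-k}\binom{k-1}{(k-1)/2}=(1+o(1))\sqrt{\frac{2}{\pi k}}\qquad\text{as }k\to\infty.
\end{align*}
Let $\Pi$ be a Poisson process of rate one on $(0,\infty)$. Let $S$ be the first set of odd size among the sets $\Pi\cap(r,r+\mu_0]$, as $r$ increases from zero. Define $\lambda>0$ and $\gamma\in(0,1)$ by
\begin{gather}
\label{lambda}
\E\Big[\chi_{|S|}\sum_{a\in S}e^{-\lambda a}\Big]=1,\\
\label{gamma}
e^{-\mu_0}\int_0^{\mu_0}(2-e^{-a})e^{\gamma a}\,da+\int_{\mu_0}^\infty e^{(\gamma-1)a}\,da=1.
\end{gather}
Each equation has a unique solution. Indeed, the left side of~\eqref{lambda} decreases from $\E[|S|\chi_{|S|}]>1$ to zero, and the left side of~\eqref{gamma} increases from $2\mu_0e^{-\mu_0}+e^{-2\mu_0}<1$ to infinity.

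\begin{theorem}[Short memory]
\label{t:short}
Suppose $\mu\to\mu_0<\infty$ and the start is balanced. Then
\begin{align*}
T'\sim T\sim\Big(\frac1{4\lambda}+\frac1{2\gamma}\Big)n\log n.
\end{align*}
\end{theorem}

\begin{remark}
For $m=3n$ the constant is less than $9/4$, see Lemma~\ref{l:num}. Hence the bound $3n\log n$ observed in~\cite{ST97} holds with probability tending to one.
\end{remark}

\begin{theorem}[Long memory]
\label{t:long}
Suppose $\mu\to\infty$ and the start is balanced. Then
\begin{align*}
T'\sim T\sim
\begin{cases}
\frac14\sqrt{\pi mn}\,\log n-m&\text{ if }m\le\frac{\pi}{64}n\log^2n,\\[1mm]
\frac{\pi}{64}n\log^2n&\text{ if }\frac{\pi}{64}n\log^2n\le m\le\infty.
\end{cases}
\end{align*}
\end{theorem}

The last theorem says that a balanced start is the worst case.

\begin{theorem}
\label{t:any}
In both regimes and from any start, $T$ is at most $1+o(1)$ times the value given above, with probability tending to one. If $y_0\ge n^{-1/2+a}$ for a fixed $a>0$, then the convention is $1$ with probability tending to one.
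\end{theorem}

\begin{remark}
Every sequence $m(n)\ge n$ has a subsequence lying in one of the two regimes. Hence, from a balanced start, $T/(n\log n)$ is tight if and only if $m=O(n)$. Remembering everything costs a factor of order $\log n$.
\end{remark}

Here is an informal explanation of the formulas. Measure time by $\tau=2t/n$, so that each agent plays at rate one. An agent with long memory holds about $\tau\wedge\mu$ observations, and each is decisive with probability about
\begin{align*}
\kappa(\tau)=\sqrt{\frac{2}{\pi(\tau\wedge\mu)}}.
\end{align*}
While $y$ is small this gives $y(\tau)\approx\kappa(\tau)\int_{(\tau-\mu)^+}^\tau y$, so an imbalance grows like $\exp\int_0^\tau\kappa$. Random fluctuations provide an imbalance of order $n^{-1/2}$. Solving $\int_0^\tau\kappa=\frac12\log n$ gives Theorem~\ref{t:long}. With short memory the imbalance grows like $e^{\lambda\tau}$, and the removal of the minority takes a comparable time. A small minority survives through agents whose action rests on a single observation, and it decays like $ne^{-\gamma\tau}$.
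\smallskip

The main difficulty is the departure from the equilibrium $y=0$. There the fluctuations are as large as the signal, and the records hold old observations of both signs. We have to show that the accumulated noise does not cancel, and that it pushes $y$ in one direction over a long stretch of time.
\smallskip

Section~\ref{s:agent} represents an action as a majority without ties and compares the population with a single agent. Section~\ref{s:kernel} studies the linearised dynamics. In Section~\ref{s:escape} we find the time of departure from the equilibrium (Proposition~\ref{p:escape}), and in Section~\ref{s:major} we show that a clear majority forms soon afterwards. Sections~\ref{s:short} and~\ref{s:long} treat the disappearance of the minority in the two regimes and complete the proofs of the theorems.
\smallskip

We close the introduction with some notation. Let $\F_t$ be generated by the first $t$ iterations, let $W_t$ be the number of agents with $X_i(t)=-1$, and put
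\begin{align*}
p=\frac2n,\quad q=1-p,\quad L=\log n,\quad \ell=\sqrt\mu\wedge L,\quad t^*=\lfloor nL^2\rfloor,\quad \nu=\frac{L^2}{\sqrt n}.
\end{align*}
Times lie in $[0,t^*]$ unless stated otherwise, so that $pt\le2L^2$ and $p(t\wedge m)\le2\ell^2$. Throughout, $n$ is large, ``whp'' means with probability tending to one, and $c,C$ are positive constants independent of $n$. Define $\phi(\tau)=\lambda\tau$ for short memory and
\begin{align}
\label{phi}
\phi(\tau)=\int_0^\tau\kappa(v)\,dv=
\begin{cases}\sqrt{8\tau/\pi}&\text{ if }\tau\le\mu,\\ (\tau+\mu)\sqrt{2/(\pi\mu)}&\text{ if }\tau\ge\mu\end{cases}
\end{align}
for long memory. Write $\phi_t=\phi(pt)$ and $t(x)=\min\{t:\phi_t\ge xL\}$. The function $\phi$ is concave, and for fixed $0\le x<x'\le1/2$ its explicit form gives
\begin{align}
\label{gaps}
cn\ell L\le t(x')-t(x)\le Cn\ell L.
\end{align}

\bigskip

\section{A single agent}
\label{s:agent}

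We first remove the ties from the rule. Identify a record with the set of times of its entries. Let $S_i(t)$ be the most recent record of odd size that agent $i$ has held by the end of iteration $t$, and let $S_i(t)=\emptyset$ if $i$ has not yet played. This set depends only on the times at which $i$ plays.

\begin{lemma}
\label{l:odd}
If $S_i(t)=\emptyset$ then $X_i(t)=X_i(0)$. Otherwise $S_i(t)$ is either the current record or the record just before its last change, and
\begin{align*}
X_i(t)=\sgn\sum_{s\in S_i(t)}\xi_i(s).
\end{align*}
If $S_i(t)$ is empty or has an element not exceeding $s$, then $i$ does not play in $[s+m,t]$.
\end{lemma}

\begin{proof}
Each change alters both the size of the record and the sum of its observations by one. When the size is odd the sum is non-zero, and the action is its sign. After the next change the sum has the same sign or vanishes, so the action is kept. If $i$ plays at a time $u\in[s+m,t]$, then the record has odd size either just before or just after $u$ is entered. From then on it contains only times larger than $u-m\ge s$.
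\end{proof}

In particular, for a fixed sequence of pairs, all actions are non-decreasing functions of the initial actions.
\smallskip

Given a deterministic sequence $b=(b_s)_{s\ge0}$ in $[-1,1]$, let $\P^b$ be the law of an isolated agent whose initial action and observations are independent, with
\begin{align*}
\E^bX(0)=y_0,\qquad \P^b(\xi(s)=0)=q,\qquad \P^b(\xi(s)=\pm1)=\tfrac p2(1\pm b_{s-1}).
\end{align*}
This agent follows the same rule, which defines $X(t)$ and $S(t)$. A \emph{functional up to time $t$} is a function $f$ of $X(0),\xi(1),\dots,\xi(t)$. We write $f_i$ for its value on agent $i$ of the population, and $\av f=\frac1n\sum_if_i$.
\smallskip

Fix $b$ and $f$. Let $h(s)=\E^b[f\,|\,X(0),\xi(1),\dots,\xi(s)]$, and let $h^0(s)$ and $h^\pm(s)$ be its values when $\xi(s)$ is set to $0$ and $\pm1$. Then
\begin{align*}
I(s)=\frac{h^+(s)-h^-(s)}2\qquad\text{and}\qquad\alpha(s)=\frac{h^+(s)+h^-(s)}2-h^0(s)
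\end{align*}
are functionals up to time $s-1$. If $\{i,j\}$ is the pair chosen at iteration $s$, put
\begin{align}
\label{U}
U_s=\alpha_i(s)+\alpha_j(s)+I_i(s)X_j(s-1)+I_j(s)X_i(s-1),
\end{align}
and let $M(f)=\frac1n\sum_{s\le t}(U_s-\E[U_s|\F_{s-1}])$. Note that $M(f)$ is linear in $f$.

\begin{lemma}
\label{l:dec}
If $f$ is a functional up to time $t$ and $|f|\le1$, then
\begin{align}
\label{dec}
\av f=\E^bf+p\sum_{s=1}^t(y_{s-1}-b_{s-1})\av{I(s)}+M(f)+O(L^2/n),
\end{align}
and $\P(|M(f)|>\nu)\le2e^{-L^2/128}$.
\end{lemma}

\begin{proof}
We have $n\av{h(s)}=n\av{h^0(s)}+U_s$ and $h(s-1)=h^0(s)+p\alpha(s)+pb_{s-1}I(s)$. Given $\F_{s-1}$, agent $i$ plays with probability $p$, and its observation then has mean
\begin{align*}
\bar y_i=\frac{ny_{s-1}-X_i(s-1)}{n-1}=y_{s-1}+O(1/n).
\end{align*}
Hence $\E[U_s|\F_{s-1}]=p\sum_i(\alpha_i(s)+\bar y_iI_i(s))$ and
\begin{align*}
\av{h(s)}-\av{h(s-1)}=\frac{U_s-\E[U_s|\F_{s-1}]}n+\frac pn\sum_i(\bar y_i-b_{s-1})I_i(s).
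\end{align*}
Summing over $s$ gives~\eqref{dec}. Since $|U_s|\le4$, the tail bound follows from the Azuma--Hoeffding inequality.
\end{proof}

The tail bound allows us to assume that $|M(f)|\le\nu$ for polynomially many functionals at once. Taking $b=0$, we obtain for all of them, whp,
\begin{align}
\label{lln}
|\av f-\E^0f|\le2L^2\max_{s<t}|y_s|+2\nu.
\end{align}
If $f$ depends only on the times of play, then $I(s)=0$ and the first term on the right can be dropped. Let
\begin{align*}
\Psi_t(b)=\E^b[X(t);\,S(t)\ne\emptyset].
\end{align*}

\begin{lemma}
\label{l:comp}
Let $b\ge0$ be deterministic. Then whp the following holds for all $t\ge1$ and both signs $\sigma$: if $\sigma y_s\ge b_s-n^{-1/4}$ for all $s<t$, then $\sigma y_t\ge\Psi_t(b)-n^{-1/5}$.
\end{lemma}

\begin{proof}
By symmetry take $\sigma=1$, and apply~\eqref{dec} to $f=X(t)$. By Lemma~\ref{l:odd} we have $0\le I(s)\le1$, so the second term on the right is at least $-2L^2n^{-1/4}$. Also $\E^bf=q^ty_0+\Psi_t(b)$ and $y_0\ge-n^{-1/4}$.
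\end{proof}

\bigskip

\section{The linearised dynamics}
\label{s:kernel}

This section contains the deterministic estimates that describe the model near the equilibrium. For $1\le s\le t$ let
\begin{align*}
K(s,t)=\E^0\big[\chi_{|S(t)|}\one\{s\in S(t)\}\,\big|\,\xi(s)\ne0\big],\qquad (Az)_t=p\sum_{s=1}^tK(s,t)z_{s-1}.
\end{align*}
Since $\chi_k$ is the probability that $k-1$ fair signs sum to zero, $K(s,t)$ equals $\E^0I(s)$ for $f=X(t)$ and $b=0$.

\begin{lemma}
\label{l:K}
Let $d=t-s$ and $j=(2m-d-1)^+$. Up to absolute constant factors,
\begin{align}
\label{Kest}
K(s,t)\asymp\begin{cases}(1+p(t\wedge m))^{-1/2}&\text{ if }d<m,\\ q^{d-j}(1+pj)^{-1/2}&\text{ if }d\ge m.\end{cases}
\end{align}
If $d\ge m$ then $q^d\le K(s,t)\le C\mu^{-1/2}$. Moreover,
\begin{align}
\label{split}
K(r,t)\le C\ell\,K(r,s)K(s+1,t)\qquad\text{for all }1\le r\le s<t.
\end{align}
\end{lemma}

\begin{proof}
A $\mathrm{Bin}(k,p)$ variable $N$ is even with probability at least $1/2$, and it is at most $4pk$ with probability at least $3/4$. Therefore
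\begin{align}
\label{bin}
c(1+pk)^{-1/2}\le\E[\chi_{N+1};N\text{ even}]\le C\,\E(1+N)^{-1/2}\le C(1+pk)^{-1/2}.
\end{align}
If $d<m$, the current record consists of $s$ and $N\sim\mathrm{Bin}((t\wedge m)-1,p)$ other times. It equals $S(t)$ if $N$ is even, and $|S(t)|\ge N$ in any case. So~\eqref{bin} gives~\eqref{Kest}.

If $d\ge m$, then $s\in S(t)$ exactly when the deletion of $s$ was the last change and the record had odd size before it. The first condition says that the agent does not play in $(s,t-m]\cup[s+m,t]$, a set of $d-j$ times. The second says that it plays an even number of times among the remaining $j$ times of $(s,t]$. Again~\eqref{bin} gives~\eqref{Kest}. The event of no play in $(s,t]$ gives $K(s,t)\ge q^d$.

The second expression in~\eqref{Kest} is non-increasing in $d$, because $(1+pj')/(1+pj)\le q^{j-j'}$ for $j'\ge j$. At $d=m$ it is of order $\mu^{-1/2}$. It follows that
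\begin{align}
\label{mono}
K(s,t)\le CK(s',t')\qquad\text{whenever }t'\le t\text{ and }t'-s'\le t-s.
\end{align}
If one of the lags $s-r$ and $t-s-1$ is smaller than $m$, the corresponding factor in~\eqref{split} is at least $c/\ell$, and~\eqref{mono} applies to the other factor. Otherwise $t-r>2m$, and $K(r,t)=q^{t-r}\le K(r,s)K(s+1,t)$.
\end{proof}

The next lemma identifies $e^{\phi_t}$ as the amplification factor.

\begin{lemma}
\label{l:growth}
The following bounds hold uniformly in $t\le t(1/2)$.
\begin{itemize}
\item[(a)] If $|z_s-(Az)_s|\le Be^{\phi_s}$ for all $s\le t$, then $|z_t|\le Bn^{o(1)}e^{\phi_t}$.
\item[(b)] If $z=Az+\one_{[n/4,n/2]}$ and $t\ge n$, then $z_t\ge n^{-o(1)}e^{\phi_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that for each fixed $\beta>0$, as $n\to\infty$ and $t/n\to\infty$,
\begin{align}
\label{Lam}
p\sum_{s=1}^tK(s,t)e^{-\beta(\phi_t-\phi_{s-1})}\to\Lambda(\beta),
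\end{align}
where $\Lambda$ is strictly decreasing and $\Lambda(1)=1$.

For short memory the left side equals
\begin{align*}
\E^0\Big[\chi_{|S(t)|}\sum_{s\in S(t)}e^{-\beta\lambda p(t-s+1)}\Big].
\end{align*}
The rescaled ages $p(t-s)$ of the meetings converge in law to $\Pi$, and those of $S(t)$ converge to $S$. Since $|S(t)|$ is bounded in mean square, the claim follows from~\eqref{lambda}.

For long memory write $\kappa=\kappa(pt)$, which tends to zero. Suppose $d=t-s<m$. Then $\chi_{|S(t)|}/\kappa\to1$ in mean given $\xi(s)\ne0$, by the Chernoff bound for the size of the record. Also $s\in S(t)$ whenever the agent plays in $(s,t]$. Hence, uniformly in $d<m$,
\begin{align*}
(1-q^d-o(1))\kappa\le K(s,t)\le(1+o(1))\kappa.
\end{align*}
For $d\ge m$ we have $K(s,t)\le C\kappa$. By concavity $\phi_t-\phi_{s-1}\ge\kappa p(d+1)$. This is an asymptotic equality while $\kappa pd$ stays bounded, because $1/\kappa=o(pt)$. Finally $\kappa pm\to\infty$ and $\kappa p\sum_dq^d\le\kappa$. So~\eqref{Lam} holds with $\Lambda(\beta)=\int_0^\infty e^{-\beta x}dx=1/\beta$.
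\smallskip

To prove (a), fix $\beta>1$. Choose $R$ and $\rho>0$ so that the left side of~\eqref{Lam} is at most $1-\rho$ for $t\ge Rn$. Up to time $Rn$ we have $|z_s|\le CB$ by Gronwall's inequality, as $K\le1$. Induction then gives $|z_t|\le CBe^{\beta\phi_t}$. Since $\phi_t\le L$ and $\beta>1$ is arbitrary, (a) follows.

To prove (b), fix $\beta<1$. The terms with $s\le n$ contribute $O(e^{-\beta\phi_t})$ to~\eqref{Lam}. So for large $R$ the remaining terms sum to at least one whenever $t\ge Rn$. By Lemma~\ref{l:K} we have $z_t\ge c$ for $n\le t\le Rn$. Induction gives $z_t\ge ce^{\beta\phi_t}$ for all $t\ge n$, and we let $\beta\uparrow1$.
\end{proof}

Finally we show that solutions of the linear equation quickly become proportional to each other. The argument is an elementary version of Birkhoff's contraction principle for positive operators~\cite{B}.

\begin{lemma}
\label{l:contr}
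Suppose $z_t=(Az)_t$ and $a_t=(Aa)_t$ for $t>t_0$, while $a_t>0$ and $|z_t|\le Ba_t$ for $t\le t_0$. Then for all $t,t'>t_1\ge t_0$
\begin{align*}
\Big|\frac{z_t}{a_t}-\frac{z_{t'}}{a_{t'}}\Big|\le2B\Big(1+\frac{cp}\ell\Big)^{-(t_1-t_0)}.
\end{align*}
\end{lemma}

\begin{proof}
For $t_0\le u<t$ put
\begin{align*}
Q_u(t)=\frac{\sum_{s\le u+1}K(s,t)z_{s-1}}{\sum_{s\le u+1}K(s,t)a_{s-1}},
\end{align*}
and let $\mathcal I_u$ be the convex hull of $\{Q_u(t):t>u\}$. Then $\mathcal I_{t_0}\subset[-B,B]$ and $z_{u+1}/a_{u+1}=Q_u(u+1)\in\mathcal I_u$. For $t>u+1$ the number $Q_{u+1}(t)$ is a weighted average of $Q_u(t)$ and $z_{u+1}/a_{u+1}$. By~\eqref{split} the weight of the latter is
\begin{align*}
K(u+2,t)a_{u+1}=p\sum_{s\le u+1}K(s,u+1)K(u+2,t)a_{s-1}\ge\frac{cp}\ell\sum_{s\le u+1}K(s,t)a_{s-1},
\end{align*}
which is $cp/\ell$ times the weight of the former. Hence $\mathcal I_{u+1}\subset\mathcal I_u$ and $|\mathcal I_{u+1}|\le|\mathcal I_u|/(1+cp/\ell)$. Both ratios in the statement lie in $\mathcal I_{t_1}$.
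\end{proof}

\bigskip

\section{Breaking the symmetry}
\label{s:escape}

We now determine when the population leaves the equilibrium. For the rest of the paper fix a small $\e\in(0,1/100)$ and put
\begin{align*}
t_0=t(1/10),\qquad t_1=t(1/5),\qquad t_2=t(1/2-\e).
\end{align*}

\begin{prop}
\label{p:escape}
Suppose the start is balanced. Then whp $|y_t|\le n^{-\e/2}$ for all $t\le t_2$, and there is a random sign $\sigma$ such that
\begin{align*}
\sigma y_t\ge-n^{-1/4}\ \text{ for }t\le t_2,\qquad \sigma y_t\ge n^{-3\e}\ \text{ for }t(1/2-2\e)\le t\le t_2.
\end{align*}
Moreover, there is $\eta_n=n^{-1/2+o(1)}$, independent of the start, such that $\sigma=1$ whp if $y_0\ge\eta_n$.
\end{prop}

We linearise, divide by the amplification factor, and use a central limit theorem to see that the accumulated noise is unlikely to be small. Sidorova~\cite[Section~4]{Si} uses this scheme for a one-dimensional time-dependent urn; see also Pemantle~\cite{P} on the avoidance of unstable equilibria. In our setting the recursion involves the whole past, and Lemma~\ref{l:contr} is what reduces it to a single random amplitude.

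\begin{proof}
We use Lemma~\ref{l:dec} with $b=0$, and work on the event that $|M(f)|\le\nu$ for each of the polynomially many functionals appearing below, scaled so that $|f|\le1$.
\smallskip

\emph{Step 1: Linearisation.} Apply~\eqref{dec} to $X(t)$, and~\eqref{lln} to the corresponding functionals $I(s)$. With $M_t=M(X(t))$ we obtain
\begin{align}
\label{lin}
y_t=(Ay)_t+q^ty_0+M_t+r_t,\qquad|r_t|\le n^{o(1)}\Big(\max_{s<t}|y_s|+n^{-1/2}\Big)^2.
\end{align}
We show by induction that for $t\le t_2$
\begin{align}
\label{apriori}
|y_t|\le n^{-1/2+\e/4}e^{\phi_t}.
\end{align}
Suppose this holds before time $t$. Since $e^{\phi_s}\le Cn^{1/2-\e}$, we have
\begin{align}
\label{rem}
|r_s|\le n^{-1/2-\e/2+o(1)}e^{\phi_s}\qquad\text{for }s\le t.
\end{align}
Also $|y_0|+|M_s|\le n^{-1/2+o(1)}$. So Lemma~\ref{l:growth}(a) gives $|y_t|\le n^{-1/2+o(1)}e^{\phi_t}$, which closes the induction. In particular $|y_t|\le n^{-\e/2}$ for $t\le t_2$, and $|y_t|\le n^{-1/4}$ for $t\le t_1$.
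\smallskip

\emph{Step 2: Reduction to one amplitude.} Define $z$ and $a$ by
\begin{align*}
z_t=(Az)_t+(q^ty_0+M_t)\one\{t\le t_0\},\qquad a_t=(Aa)_t+\one\{t\le t_0\}.
\end{align*}
Then $|z_t|\le(|y_0|+\nu)a_t$ for all $t$. By Lemma~\ref{l:growth} we have $a_t=n^{o(1)}e^{\phi_t}$ for $n\le t\le t_2$. The source in the equation for $y-z$ is $r_t+(q^ty_0+M_t)\one\{t>t_0\}$. It obeys the bound~\eqref{rem}, since $e^{\phi_t}\ge n^{1/10}$ for $t>t_0$. Hence $|y_t-z_t|\le n^{-1/2-\e/3}a_t$ for $n\le t\le t_2$.

Put $Z=z_{t_2}/a_{t_2}$. By~\eqref{gaps} we have $p(t_1-t_0)\ge c\ell L$. So Lemma~\ref{l:contr} provides a constant $\e'\in(0,\e)$ such that
\begin{align}
\label{ampl}
|y_t/a_t-Z|\le n^{-1/2-\e'}\qquad\text{for }t_1<t\le t_2.
\end{align}
By linearity there are deterministic weights $\omega_0,\dots,\omega_{t_0}\ge0$, with sum one and independent of the start, such that
\begin{align}
\label{Z}
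Z=y_0\sum_u\omega_uq^u+M(f),\qquad\text{where }f=\sum_u\omega_uX(u).
\end{align}
By Lemma~\ref{l:growth}(b) the sum $\Omega=\sum_{n/4\le u\le n/2}\omega_u$ is at least $n^{-o(1)}$.
\smallskip

\emph{Step 3: The amplitude is not small.} The variable $nM(f)$ is the final value of a martingale with bounded increments and predictable variation
\begin{align*}
V=\sum_{s\le t_0}\operatorname{Var}(U_s\,|\,\F_{s-1}).
\end{align*}
We first bound $V$ from below. Let $s\le n/10$, and consider an agent that has not played before $s$. For such an agent $\alpha(s)=-X(0)\alpha_*$ and $I(s)=I_*$, where
\begin{align*}
\alpha_*=\sum_{u\ge s}\omega_uq^{u-s},\qquad
I_*=\sum_{u\ge s}\omega_u\,\E^0\big[\chi_{|S(u)|}\one\{s\in S(u)\}\,\big|\,\text{first play at }s\big].
\end{align*}
We have $S(u)=\{s\}$ if the agent does not play in $(s,u]$, and also if it plays exactly once there and $u-s<m$. For $n/4\le u\le n/2$ the second event has probability at least $c$. Hence $I_*-\alpha_*\ge c\Omega$.

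At least $n/4$ agents of each sign have not played before $s$. If two of them with the same action $\pm1$ meet, then $U_s=\pm2(I_*-\alpha_*)$. Both possibilities have probability bounded away from zero, so
\begin{align*}
V\ge cn\Omega^2\ge n^{1-o(1)}.
\end{align*}

Next we show that $V$ is concentrated. By~\eqref{U}, $\operatorname{Var}(U_s|\F_{s-1})$ is, up to $O(1/n)$, a fixed polynomial in the averages $\av{\alpha(s)^iI(s)^jX(s-1)^k}$ with $i,j,k\le2$. By~\eqref{lln} and Step~1, each average is within $n^{-1/5}$ of its mean under $\P^0$. So there is a deterministic $\bar V$ with $|V-\bar V|\le n^{5/6}$ whp. Thus $\bar V\ge n^{1-o(1)}$ and $V/\bar V\to1$ in probability.

A martingale array whose increments tend to zero uniformly and whose predictable variation tends to one in probability is asymptotically standard normal, see~\cite[Corollary~3.1]{HH}. This applies to $nM(f)/\sqrt{\bar V}$. The first term in~\eqref{Z} is deterministic, so whp
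\begin{align*}
|Z|\ge n^{-1/2-\e'/2}.
\end{align*}

Let $\sigma=\sgn Z$. By~\eqref{ampl} we have $\sigma y_t\ge n^{-1/2-\e}e^{\phi_t}$ for $t_1<t\le t_2$. Together with Step~1 this gives the required bounds. Finally, if $y_0\ge0$ then $Z\ge c\Omega y_0-\nu$, so we may take $\eta_n=L\nu/\Omega$.
\end{proof}

\bigskip

\section{Growth of the majority}
\label{s:major}

From here until the proof of Theorem~\ref{t:any} the start is balanced, and $\sigma$ is the sign from Proposition~\ref{p:escape}. After time $t_2$ the imbalance is much larger than the noise, and we can follow it using Lemma~\ref{l:comp}.

\begin{lemma}
\label{l:maj}
Take an odd number $k$ of independent signs with non-negative means, $j$ of which have mean at least $x$. Then their majority has mean at least $c\min\{1,jx/\sqrt k\}$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $j$ means equal $x$, that the others vanish, and that $jx\le\sqrt k$. Then a $\mathrm{Bin}(j,x)$ number $F$ of the signs can be regarded as forced to be $1$, and the others as fair. Given $F$, the majority has mean $\P(|\Sigma|<F\,|\,F)$, where $\Sigma$ is a sum of $k-F$ fair signs. The interval $(-F,F)$ contains $F$ integers of the parity of $\Sigma$, so this probability is at least $c\min\{1,F/\sqrt k\}$. Now use $\min\{1,u\}\ge u-u^2/4$ and $\E F^2\le jx+(jx)^2$.
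\end{proof}

\begin{prop}
\label{p:major}
For short memory let $x_*\in(0,1)$ be arbitrary, and for long memory let $x_*>0$ be a sufficiently small absolute constant. There is $C_1$, independent of $\e$, such that with $t_3=t_2+\lceil C_1\e n\ell L\rceil$ we have whp
\begin{align*}
\sigma y_t\ge-n^{-1/4}\ \text{ for }t\le t^*,\qquad\sigma y_t\ge x_*\ \text{ for }t_3\le t\le t^*.
\end{align*}
\end{prop}

\begin{proof}
We first find constants $R,\rho>0$ such that, with $H=\lceil Rn\ell\rceil$,
\begin{align}
\label{gain}
\Psi_t(b)\ge(1+2\rho)x
\end{align}
whenever $t>t_2$, $0\le x\le x_*$, $b\ge0$, and $b_s\ge x$ for $t-H\le s<t$.

Suppose the memory is short. By Lemma~\ref{l:odd}, $S(t)$ is a non-empty subset of $(t-H,t]$ with probability at least $1-q^{H-m}$. The current record has exactly three entries with probability at least $c$. The majority of an odd number of independent signs of mean $x$ has mean at least $x$, and for three signs it has mean $x+(x-x^3)/2$. Hence
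\begin{align*}
\Psi_t(b)\ge x\big(1-q^{H-m}+c(1-x_*^2)\big),
\end{align*}
and~\eqref{gain} holds for large $R$.

Suppose the memory is long. Then $\ell\to\infty$ and $H=o(t\wedge m)$. With probability tending to one, $S(t)$ has at most $4\ell^2$ elements, of which at least $R\ell$ lie in $(t-H,t]$. Lemma~\ref{l:maj} gives $\Psi_t(b)\ge c_0\min\{1,Rx\}$ with an absolute constant $c_0$. So~\eqref{gain} holds with $R=3/c_0$, $x_*=1/R$ and $\rho=1$.
\smallskip

Now let $x_j=\min\{x_*,n^{-3\e}(1+\rho)^j\}$. Put $b_s=0$ for $s\le t_2-H$, and $b_s=x_j$ for $t_2+(j-1)H<s\le t_2+jH$, $j\ge0$. By Proposition~\ref{p:escape} and~\eqref{gaps}, whp $\sigma y_s\ge b_s-n^{-1/4}$ for all $s\le t_2$. Suppose this inequality holds before a time $t$ in block $j\ge1$. Then Lemma~\ref{l:comp} and~\eqref{gain} give
\begin{align*}
\sigma y_t\ge(1+2\rho)x_{j-1}-n^{-1/5}\ge x_j.
\end{align*}
So $\sigma y_t\ge b_t$ for all $t>t_2$. It remains to note that $x_j=x_*$ for $j\ge3\e L/\log(1+\rho)$.
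\end{proof}

The last lemma of this section turns a linear inequality for the expected size of the minority into a bound on $T$.

\begin{lemma}
\label{l:end}
Let $g\in(0,1]$ and $\rho>0$ be fixed, and let $m=o(t^*)$. Let $\G_t\in\F_t$, $t\ge t_3$, be decreasing events, and put $w_t=\E[W_t;\G_t]$. Suppose there are numbers $k(s,t)\ge0$ such that for all $t\ge t_3$
\begin{gather}
\label{rec}
w_t\le nq^{(t-t_3-m)^+}+p\sum_{t_3<s\le t}k(s,t)w_{s-1},\\
\label{subcrit}
p\sum_{t_3<s\le t}k(s,t)e^{gp(t-s+1)}\le1-\rho.
\end{gather}
Then on $\G_{t^*}$, apart from an event of vanishing probability, the convention is $1$ and
\begin{align*}
T\le t_3+2m+(1+o(1))\frac{nL}{2g}.
\end{align*}
\end{lemma}

\begin{proof}
Induction gives $w_t\le\rho^{-1}ne^{-gp(t-t_3-m)}$. Let $t_4=t_3+m+\lceil(L+\sqrt L)/(gp)\rceil$, so that $t_4+m\le t^*$ if $\e$ is small. On $\G_{t^*}$, the expected number of times the action $-1$ is played in $(t_4,t_4+m]$ is at most $p\sum_{t\ge t_4}w_t=O(e^{-\sqrt L})$. Also $w_{t_4+m}\to0$. So, apart from an event of vanishing probability, all actions and all recorded observations equal $1$ at time $t_4+m$. Nobody switches after that.
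\end{proof}

By Lemma~\ref{l:odd}, the first term in~\eqref{rec} bounds the expected number of agents for which $S_i(t)$ is empty or has an element not exceeding $t_3$. To verify~\eqref{rec} it is therefore enough to count the agents with
\begin{align}
\label{recent}
X_i(t)=-1\qquad\text{and}\qquad\emptyset\ne S_i(t)\subset(t_3,t].
\end{align}

\bigskip

\section{Short memory regime}
\label{s:short}

Here we prove Theorem~\ref{t:short}, with one proposition for each bound. Both rest on the kernel
\begin{align*}
J(s,t)=\P^0\big(S(t)=\{s\}\,\big|\,\xi(s)\ne0\big).
\end{align*}
For $t\ge2m$ and $d=t-s$ we have
\begin{align}
\label{J}
J(s,t)=\begin{cases}q^{m-1}+q^{m-2}(1-q^d)&\text{ if }d<m,\\ q^d&\text{ if }d\ge m.\end{cases}
\end{align}
Indeed, for $d\ge m$ the event says that the agent does not play in $(s,t]$. For $d<m$ it says that the record is either $\{s\}$, or $\{s,t-j\}$ with $0\le j<d$ and no deletion after the entry of $t-j$. These possibilities have probabilities $q^{m-1}$ and $pq^{m-2+j}$.

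In particular $J(s,t)\ge cq^{t-s}$. For $g\in(0,1)$ let $\Gamma(g)$ be the left side of~\eqref{gamma} with $g$ in place of $\gamma$. By~\eqref{J}, uniformly in $t\ge t_2$,
\begin{align}
\label{Gam}
p\sum_{s=1}^tJ(s,t)e^{gp(t-s+1)}\to\Gamma(g).
\end{align}

\begin{prop}
\label{p:up}
Let $0<g<\gamma$. There is $C$, independent of $\e$, such that whp the convention is $\sigma$ and $T\le t_2+C\e nL+nL/(2g)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p:major} with $x_*=1-\delta$, where $\delta>0$ is chosen below. By symmetry it is enough to treat $\sigma=1$.

Let $J_i(s,t)$ be the conditional probability that $S_i(t)=\{s\}$, given $\F_{s-1}$ and given that $i$ plays at $s$. It depends only on the times before $s$ at which $i$ played, and it equals $J(s,t)$ if $t-s\ge m$. If $t-s<m$ then $J(s,t)\ge c$. So by the comment after~\eqref{lln}, whp
\begin{align}
\label{Jav}
\frac1{n-1}\sum_iJ_i(s,t')\le(1+\delta)J(s,t')\qquad\text{for all }t'\ge s
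\end{align}
and all $s>t_3$. Let $\G_t$ be the event that $y_s\ge1-\delta$ for $t_3\le s\le t$ and that~\eqref{Jav} holds for $t_3<s\le t+1$. We split the agents satisfying~\eqref{recent} into two groups.

In the first group $S_i(t)=\{s\}$ and $\xi_i(s)=-1$ for some $s>t_3$. We have $\P(\xi_i(s)=-1|\F_{s-1})\le pW_{s-1}/(n-1)$, and the later pairs are independent of $\F_s$. By~\eqref{Jav}, each $s$ contributes at most $(1+\delta)pJ(s,t)w_{s-1}$ to $w_t$.

In the second group $|S_i(t)|\ge3$. Then $\xi_i(s)=\xi_i(s')=-1$ for some $s<s'$ in $S_i(t)$. Here $s'<s+m$, and $i$ does not play in $[s+m,t]$ by Lemma~\ref{l:odd}. On $\G_{s'-1}$ we have $\P(\xi_i(s')=-1|\F_{s'-1})\le\delta p$. Conditioning successively and summing over $i$ and $s'$, we see that each $s$ contributes at most
\begin{align*}
2pw_{s-1}\cdot\delta pm\cdot q^{(t-s-m)^+}\le C\delta pJ(s,t)w_{s-1}.
\end{align*}

Thus~\eqref{rec} holds with $k=(1+C\delta)J$. Since $\Gamma(g)<1$, condition~\eqref{subcrit} follows from~\eqref{Gam} if $\delta$ is small. Now apply Lemma~\ref{l:end}.
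\end{proof}

For the lower bound we must follow the minority until it has polylogarithmic size, and the additive error of Lemma~\ref{l:dec} is too large for this. We use a product over the agents instead. As in Finner's inequality~\cite{Fi}, a square root accounts for each iteration involving two agents.

\begin{prop}
\label{p:low}
Let $\gamma<g<1$. Then whp $T'\ge t_2+(1-o(1))nL/(2g)$.
\end{prop}

\begin{proof}
Since $\Gamma(g)>1$, by~\eqref{J} there are $\rho>0$ and $H=O(n)$ such that
\begin{align*}
p\sum_{t-H<s\le t}J(s,t)e^{gp(t-s+1)}\ge1+2\rho\qquad\text{for all }t>t_2.
\end{align*}
Put $v_s=\frac14\exp\{-gp(s-t_2+H)^+\}$ and $b_s=1-2v_s$. Then for $t>t_2$
\begin{align}
\label{minor}
\P^b\big(X(t)=-1\,\big|\,X(0)\big)\ge p\sum_{t-H<s\le t}J(s,t)v_{s-1}\ge(1+2\rho)v_t.
\end{align}
Let $\G_t$ be the event that $W_s\ge nv_s+1$ for all $s\le t$. By Proposition~\ref{p:escape}, $\G_{t_2}$ holds whp.

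Fix $t>t_2$, and choose $\theta\in(0,1/4)$ with $(1-e^{-2\theta})(1+2\rho)\ge2\theta(1+\rho)$. Take $f=\exp(-2\theta\one\{X(t)=-1\})$ and define $h$ as in Section~\ref{s:agent}, using our sequence $b$. Put
\begin{align*}
Y_s=\prod_{i=1}^n\sqrt{h_i(s)}\qquad\text{and}\qquad R_i=\frac{(1-v_{s-1})h_i^+(s)+v_{s-1}h_i^-(s)}{h_i^0(s)}.
\end{align*}
On $\G_{s-1}$ every agent that plays at $s$ observes $-1$ with conditional probability at least $v_{s-1}$. Also $h^-(s)\le h^+(s)$. Applying $\sqrt{xx'}\le(x+x')/2$ to the ratios $h_i(s)/h^0_i(s)$ of the two agents that play, we obtain on $\G_{s-1}$
\begin{align*}
\E[Y_s|\F_{s-1}]\le\Big(\frac1n\sum_iR_i\Big)\prod_i\sqrt{h_i^0(s)}\le\exp\Big\{\frac1n\sum_i(R_i-1)\Big\}\prod_i\sqrt{h_i^0(s)}.
\end{align*}
On the other hand, $h_i(s-1)=h_i^0(s)(1+p(R_i-1))$ and $|R_i-1|\le1$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the right side above is at most $e^pY_{s-1}$. As $Y_t=e^{-\theta W_t}$, iterating and using~\eqref{minor} gives
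\begin{align*}
\E\big[e^{-\theta W_t};\G_{t-1}\big]\le e^{pt}Y_0\le\exp\{2L^2-\theta(1+\rho)nv_t\}.
\end{align*}
By Markov's inequality,
\begin{align*}
\P(\G_{t-1}\setminus\G_t)\le\exp\{2L^2+\theta-\theta\rho nv_t\}.
\end{align*}
The sum of these bounds over all $t>t_2$ with $nv_t\ge L^3$ tends to zero. So whp the action $-1$ is present at all times up to $t_2+(1-o(1))L/(gp)$. By symmetry so is the action $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}]
We have $t_2=(1/2-\e)nL/(2\lambda)+O(1)$. In Propositions~\ref{p:up} and~\ref{p:low} take $g$ close to $\gamma$, and then take $\e$ small.
\end{proof}

\begin{lemma}
\label{l:num}
If $\mu_0=6$ then $\lambda>1/6$ and $\gamma>2/3$. Hence the constant in Theorem~\ref{t:short} is less than $9/4$.
\end{lemma}

\begin{proof}
We have $\Gamma(2/3)\le6e^{-2}<1$. Next let $N=|\Pi\cap(0,6]|$. If $N$ is odd then $S=\Pi\cap(0,6]$. If $N$ is even then $|S|\le N+1$, and $S$ misses at most one point of $\Pi\cap(0,6]$. The mean of $e^{-a/6}$ over $(0,6]$ is $r=1-e^{-1}>0.632$. So at $\lambda=1/6$ the left side of~\eqref{lambda} is at least
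\begin{align*}
\sum_{k=1,3,\dots,13}\P(N=k)\chi_k\,kr+\sum_{k=2,4,\dots,12}\P(N=k)\chi_{k+1}(kr-1)\ge1.90\,r-0.17>1.
\end{align*}
This proves both inequalities.
\end{proof}

\bigskip

\section{Long memory regime}
\label{s:long}

With long memory the minority disappears in a time that is negligible compared with $t_2$. The reason depends on the size of $\mu$. A moderately long record is soon replaced completely. In a very long record the new observations soon outweigh the old ones.

\begin{prop}
\label{p:long}
Suppose $\mu\to\infty$. Then whp the convention is $\sigma$ and $T\le t_3+o(n\ell L)$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $\sigma=1$.
\smallskip

\emph{Case 1: $\mu\le L^{3/2}$.} Here $\ell=\sqrt\mu$, so $m=o(n\ell L)$ and $m\le t_3$. Call an agent \emph{quiet at $s$} if it played fewer than $\mu/4$ times in $[s-m/2,s)$. For any fixed $\delta>0$, the comment after~\eqref{lln} shows that whp at most $\delta n$ agents are quiet at each $s>t_3$. Let $\G_t$ be the event that this holds for $t_3<s\le t+1$ and that $y_s\ge x_*$ for $t_3\le s\le t$.

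Suppose that agent $i$ satisfies~\eqref{recent}. Let $s$ be the first time in $S_i(t)$ with $\xi_i(s)=-1$, and let $P$ be the number of earlier elements of $S_i(t)$. The later elements are the times at which $i$ plays in $E=(s,t]\cap(s,s+m)$, except possibly the last such time. The observations in $S_i(t)$ have a negative sum, so
\begin{align}
\label{future}
\sum_{u\in E}\xi_i(u)\le1-P,\qquad\text{and $i$ does not play in }[s+m,t].
\end{align}
We bound the conditional probability, given $\F_s$, that this happens and $\G_t$ occurs.

Put $\theta=x_*/4$ and $g=x_*^2/32$. On $\G_{u-1}$ we have
\begin{align*}
\E\big[e^{-\theta\xi_i(u)}\,\big|\,\F_{u-1}\big]\le1+p\Big(\cosh\theta-1-\frac{x_*}2\sinh\theta\Big)\le e^{-2gp}.
\end{align*}
Using only $P\ge0$ in~\eqref{future}, we obtain the bound $Ce^{-2gp(t-s)}$.

Now let $R$ be fixed, and suppose that $p(t-s)\le R$ and that $i$ is not quiet at $s$. Then its meetings in $[s-m/2,s)$ belong to $S_i(t)$, so $P\ge\mu/4$. By~\eqref{future} it plays at least $\mu/4-1$ times in $(s,t]$, which has probability $o(1)$.

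Recall that $\P(\xi_i(s)=-1|\F_{s-1})\le pW_{s-1}/(n-1)$. Summing over $i$, we obtain~\eqref{rec} with
\begin{align*}
k(s,t)=\begin{cases}2\delta&\text{ if }p(t-s)\le R,\\ Ce^{-2gp(t-s)}&\text{ otherwise.}\end{cases}
\end{align*}
Choosing $R$ large and then $\delta$ small gives~\eqref{subcrit}. By Lemma~\ref{l:end}, the convention is $1$ and $T\le t_3+2m+O(nL)=t_3+o(n\ell L)$.
\smallskip

\emph{Case 2: $\mu>L^{3/2}$.} Let $H=\lceil n\ell L^{2/3}\rceil$, so that $H\le m$. Put $t_4=t_3+H$ and $t_5=t_3+2H$. We claim that, apart from an event of vanishing probability,
\begin{align}
\label{pos}
\sum_{u<s\le t}\xi_i(s)>0\quad\text{for all }i,\text{ all }t\in[t_4,t_5]\text{ and all }u\in[(t-m)^+,t-H].
\end{align}
On the event of Proposition~\ref{p:major} the compensator of this sum is at least $x_*pH-o(1)\ge x_*\ell L^{2/3}$. The compensated sum is a martingale with increments bounded by $2$ and predictable variation at most $2\ell^2$. By Freedman's inequality~\cite{F}, such a martingale is at most $-x$ with probability at most $\exp\{-x^2/(4\ell^2+4x)\}$. Since $\ell\ge L^{3/4}$, for $x=x_*\ell L^{2/3}$ this is at most $\exp\{-cL^{4/3}\}$. A union bound proves~\eqref{pos}.

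By~\eqref{score} and~\eqref{pos}, all actions equal $1$ throughout $[t_4,t_5]$. We show by induction that nobody ever switches afterwards. A later record covers an interval $(u,t]$ with $t\ge t_5$ and $u\ge(t_5-m)^+$, and all its observations after $t_4$ equal $1$. If $u\le t_4$, its sum is at least the sum over $(u,t_5]$, which is positive by~\eqref{pos}. If $u>t_4$, its sum is non-negative. Hence the convention is $1$ and $T\le t_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long}]
By~\eqref{phi} the function $\phi(\tau)/\sqrt\tau$ is non-decreasing. Hence Proposition~\ref{p:escape} gives, whp,
\begin{align*}
T'>t_2\ge(1-2\e)^2\,t(1/2)-1.
\end{align*}
Proposition~\ref{p:long} and~\eqref{gaps} give $T\le(1+C\e)\,t(1/2)$ whp, with $C$ independent of $\e$. So $T'\sim T\sim t(1/2)$. The solution of $\phi(\tau)=L/2$ is $\tau=L\sqrt{\pi\mu/8}-\mu$ if $\mu\le\pi L^2/32$, and $\tau=\pi L^2/32$ otherwise. Multiplying by $n/2$ gives the stated values.
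\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:any}]
By symmetry assume $y_0\ge0$. Fix $\e$ and take $\eta_n$ from Proposition~\ref{p:escape}. If $y_0\le2\eta_n$, the start is balanced, and Proposition~\ref{p:up} or~\ref{p:long} applies.

Otherwise change some initial actions from $1$ to $-1$ so that their average lies in $[\eta_n,2\eta_n]$, and run both processes with the same pairs. For the modified process $\sigma=1$ whp, so it settles on the convention $1$ within the time given by Proposition~\ref{p:up} or~\ref{p:long}. By monotonicity the original process settles on $1$ no later. This case includes $y_0\ge n^{-1/2+a}$. Choosing $g$ and $\e$ as in the proofs of Theorems~\ref{t:short} and~\ref{t:long} completes the proof.
\end{proof}

\end{document}
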